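\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Abb}{{\mathbb A}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Dbb}{{\mathbb D}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\csm}{{c_{\operatorname{SM}}}}
\newcommand{\Tc}[1]{\ensuremath{(\mathrm{T}_{#1})}}
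\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}

\title{Chern classes of intersections and Hodge-theoretic transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the Aluffi--Faber relation for Chern classes of intersections to canonical morphisms of coherent complexes, one in each Hodge degree, defined for any two subschemes of a nonsingular variety. We determine exactly when these are isomorphisms up to a given degree. They are all isomorphisms if and only if the intersection is non-characteristic, and for a $d$-dimensional intersection this is decided in degrees at most $\lceil d/2\rceil$; the bound is sharp. For the Chern classes of intersection complexes in a projective manifold, we prove that the numerical relation alone forces transversality, with no restriction on the singularities.
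\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V$ be a nonsingular complex variety of dimension $n$, and let $X$, $Y$ be closed subschemes of $V$. For manifolds meeting transversally, the Whitney formula gives
\begin{equation}\label{eq:AF}
\csm(X)\cdot \csm(Y)=c(TV)\cap \csm(X\cap Y),
\end{equation}
where $\csm$ is the Chern--Schwartz--MacPherson class. Aluffi and Faber \cite{AF} proved \eqref{eq:AF} for strongly splayed subschemes and constructible functions. Sch\"urmann \cite{Sch3} proved it whenever the two characteristic cycles meet only in the zero section of $T^*V$, which covers all splayed pairs. In general the defect can be expressed through Verdier specialization \cite{Sch1}.

We call two constructible complexes \emph{non-characteristic} if their singular supports meet only in the zero section. We use the same word for $X$, $Y$ if this holds for $\Qbb_X$, $\Qbb_Y$. Splayed pairs and Whitney transversal pairs are non-characteristic. One would like a product formula which, for arbitrary singularities, holds \emph{exactly} under such a hypothesis. Formula~\eqref{eq:AF} does not have this property.

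\begin{example}\label{ex:cancel}
Let $X\subset \Pbb^2$ be the union of a nonsingular conic and a point off the conic, and let $Y$ be a tangent line through that point. Then $Y$ meets $X$ in two points, as a general line does, so \eqref{eq:AF} holds.

For a normal example, let $X\subset\Pbb^6$ be the cone over $\Pbb^1\times\Pbb^2$. Let $Y$ be a nonsingular hypersurface of large degree which passes through the vertex with general tangent hyperplane, has one ordinary tangency with $X$, and is transversal to $X$ elsewhere. The Milnor fibers on $X$ at the two special points have Euler characteristics $2$ and $0$. By \cite[Corollary~0.2]{Sch1} their contributions to the defect cancel in $A_0\Pbb^6$, and again \eqref{eq:AF} holds.
\qede\end{example}

We give two refinements of \eqref{eq:AF} which do have the property. One replaces classes by complexes (Theorems~I and~II). The other replaces constant sheaves by intersection complexes (Theorem~III).

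\subsection{}
Local cohomology along $X$ carries a Hodge filtration. We define the \emph{Segre complexes} of $X$ by
\[
\cS^p(X)=R\mathscr{H}om\bigl(\Gr^F_p R\underline\Gamma_X\cO_V,\ \cO_V\bigr),\qquad p\ge 0 .
\]
If $X$ is nonsingular, then $\cS^p(X)=\cI_X^p/\cI_X^{p+1}$. For any $X$, the motivic Chern class of \cite{BSY} is
\begin{equation}\label{eq:gen}
mC_y(X)=\lambda_y(T^*V)\cdot\sum_p\,[\cS^p(X)]\,(-y)^p .
\end{equation}
Recall that $mC_y(X)$, after the Todd transformation and a normalization, specializes to $\csm(X)\otimes\Qbb$ at $y=-1$. The complexes $\cS^p(X)$ therefore lift the class $c(TV)^{-1}\cap\csm(X)$, whose multiplicativity is the content of \eqref{eq:AF}. With no hypothesis on $X$ and $Y$, we construct canonical morphisms
\[
\mu^p:\ \bigoplus_{a+b=p}\cS^a(X)\otimes^L\cS^b(Y)\longrightarrow \cS^p(X\cap Y).
\]

These morphisms are controlled by what happens when $X$ and $Y$ are displaced relative to each other. For $x\in X\cap Y$ and $v\in T_xV$, put, in local coordinates,
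\[
\Theta_{x,v}=\{(a,b)\in X\times Y:\ |a-x|\le\epsilon,\ \ |b-a-\tau v|\le \epsilon|\tau|\},
\]
with $0<|\tau|\ll\epsilon\ll1$. The cohomology of $\Theta_{x,v}$ is the stalk at $(x,v)$ of the Verdier specialization of $\Qbb_{X\times Y}$ along the diagonal, so it has a mixed Hodge structure. By convention $\widetilde H^{-1}(\emptyset)=\Qbb$, of type $(0,0)$.

\begin{defin}
Let $k\ge0$. We say that $X$ and $Y$ are \emph{$k$-transversal} if $\Gr_F^p\widetilde H^*(\Theta_{x,v},\Cbb)=0$ for all $p\le k$, all $x\in X\cap Y$ and all $v\in T_xV$.
\end{defin}

\begin{thmI}
Let $X$, $Y$ be arbitrary closed subschemes of a nonsingular variety $V$.
\begin{enumerate}
\item The morphisms $\mu^0,\dots,\mu^k$ are isomorphisms if and only if $X$ and $Y$ are $k$-transversal. In this case
\begin{equation}\label{eq:mC}
mC_y(X)\cdot mC_y(Y)\equiv\lambda_y(T^*V)\cdot mC_y(X\cap Y)\pmod{y^{k+1}} .
\end{equation}
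\item All the $\mu^p$ are isomorphisms if and only if $X$ and $Y$ are non-characteristic.
\item If $X\cap Y$ is complete, and the source and target of $\mu^p$ are abstractly isomorphic for each $p\le k$, then $X$ and $Y$ are $k$-transversal.
\end{enumerate}
\end{thmI}

The natural setting is that of complexes of mixed Hodge modules, which play the role of the constructible functions in \cite[Theorem~II]{AF}. We prove the result in that generality in Theorem~\ref{thm:general}.

For subschemes, the low degrees already decide all the others. Let $\Sigma\subseteq X\cap Y$ be the closed set of points at which the singular supports of $\Qbb_X$ and $\Qbb_Y$ share a nonzero covector.

\begin{thmII}
Let $X$, $Y$ be $k$-transversal, and let $d=\dim X\cap Y$. Then $\Sigma$ is empty or $\dim\Sigma\le d-2k-1$. In particular, if $\mu^p$ is an isomorphism for all $p\le\lceil d/2\rceil$, then $X$ and $Y$ are non-characteristic and every $\mu^p$ is an isomorphism.
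\end{thmII}

Applying \cite{Sch3} on $V\smallsetminus\Sigma$, we see that for $k$-transversal pairs \eqref{eq:AF} holds in $A_jV$ for all $j\ge d-2k$. Both bounds in Theorem~II are optimal, and $k$-transversality is strictly weaker than the non-characteristic condition for every $k$.

\begin{example}
Let $d\ge 2k+1$, and let $V=\Abb^{d+2}$ with coordinates $x_0,\dots,x_d,z$. Put $q=x_0^2+\dots+x_{2k+1}^2$, $X=\{z=q\}$, and $Y=\{z=0\}$. Up to a smooth factor, the spaces $\Theta_{x,v}$ are the Milnor fibers of $\tau$ on $\{q+\tau w=0\}$. They are contractible, except at points where $w\ne0$ and $dq=0$. At those points the reduced cohomology is that of the Milnor fiber of $q$, namely $\Qbb(-k-1)$. So $X$ and $Y$ are $k$-transversal but not $(k+1)$-transversal, and $\dim\Sigma=d-2k-1$. The case $k=0$, $d=1$ is the local model of the quadric and tangent plane in \cite[Example~1.1]{AF}.
\qede\end{example}

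\subsection{}
For $X$ reduced and pure-dimensional, let $IC_X$ be the intersection complex, normalized so that it restricts to $\Qbb$ on the nonsingular locus. Let $Ic(X)$ be the $\csm$ class of its stalkwise Euler characteristic. If $X$ is a rational homology manifold, then $Ic(X)=\csm(X)$. For these classes the cancellation in Example~\ref{ex:cancel} never occurs.

\begin{thmIII}
Let $V$ be nonsingular and projective, and let $X,Y\subseteq V$ be reduced and pure-dimensional. Assume that they are nonsingular and transversal at the generic points of $W=(X\cap Y)_{\mathrm{red}}\neq\emptyset$, and let $d=\dim W$. The following are equivalent:
\begin{enumerate}
\item $Ic(X)\cdot Ic(Y)=c(TV)\cap Ic(W)$ in $A_*V$;
\item $mC_y(IC_X)\cdot mC_y(IC_Y)=\lambda_y(T^*V)\cdot mC_y(IC_W)$;
\item the equality in {\rm(2)} holds modulo $y^{\lfloor d/2\rfloor+1}$;
\item $IC_X$ and $IC_Y$ are non-characteristic, and $IC_X\otimes IC_Y\cong IC_W$.
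\end{enumerate}
\end{thmIII}

The assumption at the generic points says that $[X]\cdot[Y]=[W]$ as cycles, which is the leading term of (1). Theorem~\ref{thm:numerical} gives a version for more general mixed Hodge modules.

\subsection{}
Some parts of this picture are known. The `if' direction of Theorem~I(2) is essentially Saito's description of non-characteristic pull-backs \cite{Sa1,Sa2}. Its consequence for Hirzebruch classes was announced in \cite{Sch3}; see also \cite{BSW}.

When $X$ and $Y$ are \emph{nonsingular} and meet properly, $X\cap Y$ is a local complete intersection. Our condition is then the bound on the minimal exponent which characterizes $k$-Du Bois singularities \cite{CDMO,MP2}. In that case Theorem~II becomes a codimension bound of Musta\c t\u a and Popa \cite{MP2}, and \eqref{eq:mC} parallels the vanishing of Hirzebruch--Milnor classes in \cite{DMO}. The arguments of \S\ref{sec:comparison} are modeled on \cite{CDMO} and on the restriction and subadditivity theorems of \cite{MP1}. Closely related questions are studied in \cite{DP} for hypersurfaces in singular varieties, and in \cite{JK,Ni,KN,Di} for base change of relative Du Bois complexes.

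Our contributions are the necessary and sufficient criterion for arbitrary pairs, the sharp bound of Theorem~II for arbitrary singularities, and the numerical converse in Theorem~III. The main external tool is the work of Chen and Dirks \cite{CD}. The proof of Theorem~III also uses the method behind the numerical flatness criteria of Hironaka and Koll\'ar; see \cite{Ko}.

\section{Proof of Theorem~I}

\subsection{Mixed Hodge modules}\label{sec:reminder}
For a nonsingular variety $P$, let $D(P)$ be the bounded derived category of algebraic mixed Hodge modules \cite{Sa2}, with duality $\Dbb$ and cohomology modules $H^j$. We use right $\mathscr D$-modules, so that $\Gr_0^F\Dbb\Qbb_P=\omega_P[\dim P]$. The functors $F_p$ and $\Gr_p^F$ are exact on mixed Hodge modules. They therefore send $K\in D(P)$ to bounded complexes with coherent cohomology, and $H^jF_pK=F_pH^jK$. The singular support of $K$ is the union of the characteristic varieties of the $H^jK$, and it is unchanged by $\Dbb$.

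A simple module $M$ has no nonzero sections of smaller support. If it has weight $w$ and $e$-dimensional support, it is generically a variation of Hodge structure of weight $w-e$, with $F_p$ corresponding to $F^{-p-e}$. Hodge symmetry then gives
\begin{equation}\label{eq:sym}
F_pM\neq0\quad\text{for}\quad p\ge\lfloor -(w+e)/2\rfloor .
\end{equation}

Fix a closed embedding $i:S\to P$ of nonsingular varieties, of codimension $r\ge1$ and with ideal $\cI$. Let $\pi:E\to S$ be the normal bundle and $z$ its zero section. Locally, choose coordinates in which $\cI=(t_1,\dots,t_r)$. We write $U^\alpha M$ for the decreasing Kashiwara--Malgrange filtration of $M$ along $S$, indexed so that $\sum t_j\partial_{t_j}+\alpha$ is nilpotent on $\Gr_U^\alpha M$. The Koszul complex $A(M)$ of $t_1,\dots,t_r$ on $M$, placed in degrees $0,\dots,r$, has subcomplexes
\[
A^\alpha(M)=\bigl[\,U^\alpha M\to (U^{\alpha+1}M)^{r}\to\cdots\to U^{\alpha+r}M\,\bigr].
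\]

\emph{Reminder.} We use the following facts about a mixed Hodge module $M$ on $P$.
\begin{itemize}
\item[(R1)] The complex $F_pA^\alpha(M)$ is acyclic for all $p$ and all $\alpha>0$. The filtered complex $A^0(M)/A^{>0}(M)$ represents $(i^!M,F)$ in the derived category of filtered $\mathscr D_S$-modules \cite[Theorems~1.1 and~1.2]{CD}.
\item[(R2)] Verdier specialization \cite{Ve} lifts to an exact functor $\Sp$ to monodromic mixed Hodge modules on $E$, and it commutes with $\Dbb$. One has $F_p\Sp M=\bigoplus_\alpha F_p\Gr_U^\alpha M$, and this grading splits the Kashiwara--Malgrange filtration along $z$. For $K\in D(P)$ there are natural isomorphisms $i^!K\cong z^!\Sp K\cong\pi_!\Sp K$. If $M$ is pure of weight $w$, the weight filtration of $\Sp M$ is a monodromy filtration centered at $w$. See \cite[2.30]{Sa2} and \cite[\S2]{CD}.
\item[(R3)] If $r=1$, then $\bigoplus_{0\le\alpha<1}(\Gr_U^\alpha M,F)$ underlies $\phi_{t,1}M\oplus\psi_{t,\ne1}M(-1)$. If $M$ is pure of weight $w$, the weight filtrations of the two summands are monodromy filtrations centered at $w$ and $w+1$ respectively \cite[\S5.1]{Sa1}.
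\end{itemize}
By (R2) the functors $F_p\Gr_U^\alpha$ are exact. Since $F_pM\subseteq U^\beta M$ for $\beta\ll0$, the functors $F_pU^\alpha$ are exact as well. We may thus apply $F_pA^\alpha$ to objects of $D(P)$ by taking total complexes.

\subsection{The comparison morphism}\label{sec:comparison}
Let
\[
i^\flat=R\mathscr Hom_{\cO_P}(\cO_S,-)=Li^*(-)\otimes\det E\,[-r]
\]
be the right adjoint of $i_*$ on coherent complexes. For a mixed Hodge module $N$ on $S$ there is a natural inclusion $i_*F_pN\subseteq F_pi_*N$. For $K\in D(P)$, we define
\[
\kappa_p(K):\ F_p\,i^!K\longrightarrow i^\flat F_pK
\]
as the adjoint of $i_*F_pi^!K\to F_pi_*i^!K\to F_pK$. This construction is compatible with distinguished triangles and with composition of embeddings.

\begin{lemma}\label{lem:local}
Locally, $\kappa_p(K)$ is represented by the inclusion $F_pA^0(K)\subseteq F_pA(K)$. It is injective on cohomology sheaves.
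\end{lemma}

\begin{proof}
The complex $F_pA(K)$ represents $i^\flat F_pK$. For a module $i_*N$ we have $U^0=N$ and $U^{>0}=0$, so the first assertion holds for $i_*i^!K$. The cone of $i_*i^!K\to K$ is built, by the \v Cech construction, from localizations of the modules $H^jK$ at nonempty products of the $t_l$. These localizations are killed by $i^!$, so $F_pA^0$ is acyclic on them by (R1). Hence $F_pA^0(i_*i^!K)\to F_pA^0(K)$ is a quasi-isomorphism, and the first assertion follows by naturality.

The full complex $A$ is also acyclic on these localizations, and $A^0(i_*N)\to A(i_*N)$ is a quasi-isomorphism. So $A^0(K)\to A(K)$ is a quasi-isomorphism. The composite $H^jF_pA^0(K)\to H^jF_pA(K)\to H^jA(K)$ is therefore the inclusion $F_pH^ji^!K\subseteq H^ji^!K$. This proves injectivity.
\end{proof}

\begin{defin}
We say that $K\in D(P)$ satisfies \Tc{p} along $S$ if $F_pH^jK\subseteq U^rH^jK$ for all $j$. Equivalently, $F_p\Gr_U^\alpha H^jK=0$ for all $j$ and all $\alpha<r$.
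\end{defin}

Note that \Tc{p} implies \Tc{p-1}.

\begin{prop}\label{prop:crit}
The morphism $\kappa_p(K)$ is an isomorphism if and only if $K$ satisfies \Tc{p}. For a single module $M$, this holds as soon as $H^r(\kappa_p(M))$ is surjective.
\end{prop}

\begin{proof}
The cone of $\kappa_p$ is represented by $\overline A=F_pA/F_pA^0$. For a module $M$, the sheaf $G=F_pM/F_pU^rM$ is coherent and supported on $S$. If $G=0$, then $\overline A(M)=0$. If $G\ne0$, then
\[
\operatorname{coker}H^r(\kappa_p(M))=H^r\overline A(M)=G/\cI G\neq0
\]
by Nakayama's lemma. This settles the case of a module, and shows that \Tc{p} is sufficient for complexes. If \Tc{p} fails for $K$, let $j$ be the largest index for which it fails for $H^jK$. Then $H^{j+r}\overline A(K)=H^r\overline A(H^jK)\neq0$.
\end{proof}

\begin{lemma}\label{lem:nonchar}
A complex $K$ satisfies \Tc{p} for all $p$ if and only if $S$ is non-characteristic for $K$, that is, the singular support of $K$ meets $T^*_SP$ only in the zero section.
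\end{lemma}

\begin{proof}
We may assume that $K=M$ is a module. If $S$ is non-characteristic, then near $S$ the module $M$ is coherent over the ring of differential operators commuting with the $t_j$. Moreover $\sum t_j\partial_{t_j}$ acts on $M\cI^l/M\cI^{l+1}$ by $-(r+l)$. By uniqueness of the Kashiwara--Malgrange filtration, $U^{r+l}M=M\cI^l$ for $l\ge0$. In particular $U^rM=M$.

Conversely, suppose that $U^rM=M$. By (R1) with small $\alpha>0$, we have $F_pU^{>r}M=(F_pM)\cI$. Using (R1) again,
\[
\Gr^FM\otimes\cO_S=\Gr^F\Gr_U^rM\cong\Gr^FH^ri^!M ,
\]
and this is finitely generated over $\Sym TS$. So the part of the characteristic variety lying over $S$ is finite over $T^*S$. Being conic, it contains no nonzero vector of $T_S^*P$.
\end{proof}

\subsection{Specialization}
We now express \Tc{p} in terms of stalks. Let $i_x$ denote the inclusion of a point $x$.

\begin{lemma}\label{lem:stalk}
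For $K\in D(P)$, one has $F_pK=0$ if and only if $F_p\,i_x^!K=0$ for all $x\in P$.
\end{lemma}

\begin{proof}
`Only if' follows from the injectivity in Lemma~\ref{lem:local}. Suppose that $F_pK\ne0$. Among the simple factors $M$ of the modules $H^jK$ with $F_pM\neq0$, choose one whose support $T$ has maximal dimension. Let $x\in T$ be general.

For a simple factor $M$, the complex $F_pi_x^!M$ vanishes unless $F_pM\ne0$ and $\supp M=T$. In that case $M$ is a variation of Hodge structure on $T$ near $x$, so $F_pi_x^!M$ is nonzero and concentrated in degree $\dim T$. Thus every $F_pi_x^!H^jK$ is concentrated in degree $\dim T$, and one of them is nonzero. Hence $F_pi_x^!K\neq0$.
\end{proof}

Let $\Phi(K)$ be a cone of the adjunction morphism
\begin{equation}\label{eq:unit}
\Sp K\longrightarrow\pi^!\pi_!\Sp K\cong\pi^!i^!K .
\end{equation}

\begin{prop}\label{prop:phi}
The following are equivalent:
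\begin{enumerate}
\item $K$ satisfies \Tc{p};
\item $F_p\Phi(K)=0$;
\item for all $x\in S$ and $v\in E_x$, the specialization map $(\Dbb K)_x\to(\Sp\Dbb K)_v$ induces an isomorphism on $\Gr_F^qH^*$ for all $q\le p$.
\end{enumerate}
\end{prop}

\begin{proof}
By (R2), $K$ satisfies \Tc{p} along $S$ if and only if $\Sp K$ satisfies it along the zero section. The zero section is non-characteristic for $\pi^!i^!K$. By Proposition~\ref{prop:crit} and Lemma~\ref{lem:nonchar}, (1) therefore holds if and only if $\kappa_p(\Phi(K))$ is an isomorphism.

Since $z^!\Phi(K)=0$, this means that $z^\flat F_p\Phi(K)=0$, or that the support of $F_p\Phi(K)$ misses the zero section. That support is a union of supports of monodromic simple modules, so it is closed and conic. It misses the zero section only if it is empty. So (1) and (2) are equivalent.

The stalks of the dual of \eqref{eq:unit} are the specialization maps in (3). Hence (2) and (3) are equivalent by Lemma~\ref{lem:stalk}.
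\end{proof}

\subsection{Products}
For $K\in D(V)$, set
\[
\cS^p(K)=R\mathscr Hom\bigl(\Gr_p^F\Dbb K,\ \omega_V[n]\bigr).
\]
As $\Dbb\Qbb_X$ has underlying complex $R\underline\Gamma_X\omega_V[n]$, we have $\cS^p(\Qbb_X)=\cS^p(X)$. This vanishes for $p<0$ by Lemma~\ref{lem:stalk}.

By definition $mC_y(K)=\sum_p[\Gr^F_{-p}\DR K](-y)^p$; see \cite{BSY,Sch2}. The complex $\Gr^F_{-p}\DR K$ is the Grothendieck dual of $\Gr^F_p\DR\Dbb K$ \cite[\S2.4]{Sa1}. The latter is built from the complexes $\Gr^F_{p-j}\Dbb K\otimes\Lambda^jTV[j]$. Therefore
\[
[\Gr^F_{-p}\DR K]=\sum_j(-1)^j[\Omega_V^j]\cdot[\cS^{p-j}(K)],
\]
which proves \eqref{eq:gen} for every $K$.

The construction of $\kappa_p$ applies equally to $\Gr_p^F$. It gives $\overline\kappa_p:\Gr_p^Fi^!\to i^\flat\Gr_p^F$, and $(\kappa_{p-1},\kappa_p,\overline\kappa_p)$ is a morphism of distinguished triangles. Take for $i$ the diagonal $V\to V\times V$, and apply this to $\Dbb(K\boxtimes L)$, where $K,L\in D(V)$. An exterior product carries the product filtration, and $i^!\Dbb(K\boxtimes L)=\Dbb(K\otimes L)$. So the Grothendieck dual of $\overline\kappa_p$ is a morphism
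\[
\mu^p:\ \bigoplus_{a+b=p}\cS^a(K)\otimes^L\cS^b(L)\longrightarrow\cS^p(K\otimes L).
\]
We call $K$ and $L$ \emph{$k$-transversal} if all the specialization maps $K_x\otimes L_x\to\Sp(K\boxtimes L)_v$ induce isomorphisms on $\Gr_F^pH^*$ for $p\le k$. For $K=\Qbb_X$ and $L=\Qbb_Y$, the cones of these maps compute $\widetilde H^*(\Theta_{x,v})$. Theorem~I is therefore a special case of the following result.

\begin{theorem}\label{thm:general}
The three assertions of Theorem~I hold for all $K,L\in D(V)$ and all $k\in\mathbb Z$, with $K\otimes L$ in place of $X\cap Y$. In {\rm(3)}, one assumes that $\supp K\cap\supp L$ is complete.
\end{theorem}

\begin{proof}
The Hodge filtrations are bounded below. By induction on $p$, the $\overline\kappa_p$ are isomorphisms for all $p\le k$ if and only if the $\kappa_p$ are. By Proposition~\ref{prop:crit}, this is \Tc{k} for $\Dbb(K\boxtimes L)$. By Proposition~\ref{prop:phi}, it is $k$-transversality. The congruence \eqref{eq:mC} then follows from \eqref{eq:gen}. This proves (1).

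The diagonal is non-characteristic for $\Dbb(K\boxtimes L)$ exactly when $K$ and $L$ are non-characteristic. So (2) follows from Lemma~\ref{lem:nonchar}.

For (3), let $p\le k$ and assume inductively that $\kappa_{p-1}$ is an isomorphism. By Lemma~\ref{lem:local} and the four lemma, each $H^j(\overline\kappa_p)$ is injective. Its source and target are isomorphic coherent sheaves with complete support. The endomorphism algebra of such a sheaf is finite-dimensional, so an injective endomorphism is invertible. Hence $\overline\kappa_p$ and $\kappa_p$ are isomorphisms.
\end{proof}

\section{Proof of Theorem~II}

The proof passes to one-parameter displacements. Their total spaces have dimension at most $d+1$, whatever the dimensions of $X$ and $Y$, and this bounds the weights that can occur.

\subsection{Restriction and weights}

\begin{lemma}\label{lem:comp}
Let $S\overset{j}\hookrightarrow S'\overset{i'}\hookrightarrow P$ be closed embeddings of nonsingular varieties. Then $K\in D(P)$ satisfies \Tc{p} along $S$ if and only if both of the following hold: $K$ satisfies \Tc{p} along $S'$ in a neighborhood of $S$, and $i'^!K$ satisfies \Tc{p} along $S$.
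\end{lemma}

\begin{proof}
With superscripts indicating the embedding,
\[
\kappa_p^{i'j}(K)=j^\flat\bigl(\kappa_p^{i'}(K)\bigr)\circ\kappa_p^{j}(i'^!K).
\]
Together with Proposition~\ref{prop:crit}, this proves `if'.

Conversely, assume \Tc{p} along $S$. Let $M$ be a cohomology module of $K$, and let $r'$ be the codimension of $S'$. Since $\kappa_p^{i'j}(M)$ is an isomorphism, $j^\flat\kappa_p^{i'}(M)$ is surjective on $H^r$. The source and target of $\kappa_p^{i'}(M)$ lie in degrees $\le r'$, so this says that $H^{r'}(\kappa_p^{i'}(M))\otimes\cO_S$ is surjective. By Nakayama's lemma and Proposition~\ref{prop:crit}, $M$ satisfies \Tc{p} along $S'$ near $S$. Then $\kappa_p^{i'}(K)$ is an isomorphism near $S$, and the factorization shows that $\kappa_p^j(i'^!K)$ is one too.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $S=\{t=0\}$ be a nonsingular hypersurface in $P$, and let $Z\subseteq P$ be closed, with $\dim Z\le2k+1$. If $\Dbb\Qbb_Z$ satisfies \Tc{k} along $S$, then the complex of vanishing cycles $\phi_t\Qbb_Z$ is zero.
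\end{lemma}

\begin{proof}
The complex $\Dbb\Qbb_Z$ has weights $\ge0$ \cite[\S4.5]{Sa2}, and it has no cohomology in degrees below $-\dim Z$. So every simple factor $M$ of its cohomology has weight at least $-2k-1$. By exactness, $F_k\Gr_U^\alpha M=0$ for $\alpha<1$.

Suppose that $\phi_tM\ne0$. A monodromy filtration is symmetric about its center. So the module in (R3) has a simple factor of weight at least $-2k-1$, and $F_k$ vanishes on this factor. This contradicts \eqref{eq:sym}. Hence $\phi_t\Dbb\Qbb_Z=0$, and the lemma follows by duality.
\end{proof}

\subsection{Testing on curves}
Assume that $P\subseteq\Cbb^m$ is affine and that $S$ is the zero fiber of a smooth map $t:P\to\Cbb^r$. Let $Z\subseteq P$ be closed, and put $W=Z\cap S$. The next lemma is a form of the valuative criterion for local acyclicity. We include a direct proof.

\begin{lemma}\label{lem:curves}
Suppose that, for every morphism $(C,c)\to(\Cbb^r,0)$ from a nonsingular pointed curve, the constant sheaf on $Z_C=Z\times_{\Cbb^r}C$ has no vanishing cycles over $c$. Then $S$ is non-characteristic for $\Qbb_Z$.
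\end{lemma}

\begin{proof}
Fix $x\in W$. Let $Z_\epsilon=\{y\in Z:|y-x|\le\epsilon\}$ and $Z_\epsilon(b)=Z_\epsilon\cap t^{-1}(b)$. We only use small radii, for which $Z_\epsilon(0)$ is contractible. We claim that for $\epsilon'<\epsilon$ the restriction map
\begin{equation}\label{eq:restr}
\widetilde H^*(Z_\epsilon(b))\longrightarrow\widetilde H^*(Z_{\epsilon'}(b))
\end{equation}
is zero for all $b$ near $0$.

By semialgebraic triviality \cite[\S9.3]{BCR}, the set of $b$ for which \eqref{eq:restr} is nonzero is semialgebraic. It does not contain $0$. If the claim fails, the Nash curve selection lemma \cite[\S8.1]{BCR} gives a Nash arc $\gamma$ with $\gamma(0)=0$ and with $\gamma(s)$ in this set for $s>0$. The Taylor series of $\gamma$ are algebraic, so $\gamma$ extends to an \'etale neighborhood $(C,c)$ of $0\in\Abb^1$.

For small $\delta$, let $Z^+\subset Z_C$ be the part lying over the real interval $0<s<\delta$. The nearby cycles are the restriction to $W$ of the direct image of $\Qbb_{Z^+}$, and by hypothesis they equal $\Qbb_W$. Hence
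\[
\varinjlim_O\widetilde H^*(O\cap Z^+)=\widetilde H^*(Z_{\epsilon'}(0))=0,
\]
where $O$ runs through the neighborhoods of the compact set $Z_{\epsilon'}(0)$ in $Z_C$. One such neighborhood is $\{|y-x|\le\epsilon\}$, and its intersection with $Z^+$ is a trivial fibration over $(0,\delta)$, with fibers $Z_\epsilon(\gamma(s))$. Every $O$ contains $Z_{\epsilon'}(\gamma(s))$ for small $s$. So \eqref{eq:restr} vanishes at $b=\gamma(s)$ for small $s>0$. This contradiction proves the claim.

Let $R_\epsilon$ be the cone of $\Qbb_{\Cbb^r}\to Rt_*\Qbb_{Z_\epsilon}$, formed with functorial resolutions. By the claim, $R_\epsilon\to R_{\epsilon'}$ is zero on cohomology sheaves near $0$. These complexes have uniformly bounded amplitude, and a sufficiently long composite of morphisms vanishing on cohomology is zero. Inserting intermediate radii, we find that $R_\epsilon\to R_{\epsilon'}$ is zero in the derived category of a neighborhood of $0$.

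Let $v\in\Cbb^r$, and let $B_\epsilon$ be the closed ball with center $\tau v$ and radius $\epsilon|\tau|$. For $0<|\tau|\ll\epsilon$, the space $Z_\epsilon\cap t^{-1}(B_\epsilon)$ is the Milnor fiber computing $(\Sp\Qbb_Z)_{(x,v)}$. Its reduced cohomology is $H^*(B_\epsilon,R_\epsilon)$. For $\tau$ small, the restriction to $H^*(B_{\epsilon'},R_{\epsilon'})$ is thus both an isomorphism and zero. So all these Milnor fibers are acyclic. We conclude by Proposition~\ref{prop:phi} and Lemma~\ref{lem:nonchar}.
\end{proof}

\subsection{The dimension bound}
Theorem~II follows from Theorem~I and the next statement, applied to $Z=X\times Y$ and the diagonal.

\begin{prop}
Let $Z\subseteq P$ be closed, with $\dim Z\cap S\le d$. Assume that $\Dbb\Qbb_Z$ satisfies \Tc{k} along $S$, where $k\ge0$. Then the set $\Sigma$ of points at which $S$ is characteristic for $\Qbb_Z$ is empty or has dimension at most $d-2k-1$.
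\end{prop}

\begin{proof}
The question is local, so we may take $P$ and $t$ as in Lemma~\ref{lem:curves}.

First assume that $d\le2k$. Given $(C,c)\to(\Cbb^r,0)$, the fiber product $P_C$ is nonsingular. Consider the two chains
\[
S\times c\ \subset\ P\times c\ \subset\ P\times C,\qquad\qquad S\times c\ \subset\ P_C\ \subset\ P\times C .
\]
The hypersurface $P\times c$ is non-characteristic for $\Dbb\Qbb_{Z\times C}$. By Lemma~\ref{lem:comp} for the first chain, this complex satisfies \Tc{k} along $S\times c$. By the same lemma for the second chain, $\Dbb\Qbb_{Z_C}$ satisfies \Tc{k} along the hypersurface $S\times c$ of $P_C$. Near this hypersurface, $\dim Z_C\le d+1\le2k+1$. Lemmas~\ref{lem:weights} and~\ref{lem:curves} now give $\Sigma=\emptyset$.

Next assume that $d>2k$. Let $P'$ and $S'$ be the intersections of $P$ and $S$ with a general affine subspace of $\Cbb^m$ of codimension $d-2k$. By generic transversality they are nonsingular, $P'\subset P$ is non-characteristic for $\Qbb_Z$, and $S'\subset S$ is non-characteristic for $\Qbb_{Z\cap S}$. Also $\dim Z\cap S'\le2k$.

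Apply Lemma~\ref{lem:comp} to $S'\subset S\subset P$, and then to $S'\subset P'\subset P$. It shows that $\Dbb\Qbb_{Z\cap P'}$ satisfies \Tc{k} along $S'\subset P'$. By the first case, it satisfies \Tc{p} for all $p$. By Lemmas~\ref{lem:comp} and~\ref{lem:nonchar}, $S'\subset P$ is then non-characteristic for $\Qbb_Z$. Since $T^*_SP|_{S'}\subseteq T^*_{S'}P$, the set $\Sigma$ misses a general affine subspace of codimension $d-2k$. Therefore $\dim\Sigma<d-2k$.
\end{proof}

\section{Proof of Theorem~III}

The defect of the product formula is carried by a mixed Hodge module on the normal bundle. A module with small support would be invisible after restricting its Chern class to the zero section. The main step is to exclude this (Corollary~\ref{cor:support}).

\subsection{A positivity lemma}
Let $(R,\fm)$ be a regular local ring. The \emph{dimension} of a prime $\fq$ will mean $\dim R/\fq$.

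\begin{lemma}\label{lem:alg}
Let $t=(t_1,\dots,t_r)$ be a sequence in $\fm$, let $c\ge1$, and let $G$ be a finite $R$-module whose associated primes all have dimension $c+r$. Assume that the associated primes of $G/tG$ other than $\fm$ have dimension $c$, and that the Koszul homology $H_j(t;G)$ has finite length for $j\ge1$. Then
\[
\delta(t;G):=\ell\bigl(H^0_\fm(G/tG)\bigr)+\sum_{j\ge1}(-1)^j\,\ell\bigl(H_j(t;G)\bigr)\ \ge\ 0,
\]
and equality holds only if all the lengths in this formula are zero.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Since $\dim G/tG\le c$, the element $t_1$ lies in no associated prime of $G$. Put $H=G/t_1G$ and $t'=(t_2,\dots,t_r)$, so that $H_j(t;G)=H_j(t';H)$. Let $T\subseteq H$ be the largest submodule of dimension less than $c+r-1$, and let $G'=H/T$.

Let $\fp\ne\fm$ be a prime containing $t$. Then $t'$ is a regular sequence on $H_\fp$. An associated prime of $T$ contained in $\fp$ would yield an associated prime of $H/t'H$ contained in $\fp$ and of dimension less than $c$. So $T_\fp=0$. It follows that $T/t'T$ has finite length, and that $G'$ and $t'$ satisfy the hypotheses of the lemma. The long exact sequence of Koszul homology gives
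\[
\delta(t;G)=\chi(t';T)+\delta(t';G').
\]
By Serre's theorem on multiplicities \cite[Chapter~IV]{Se}, the Koszul Euler characteristic $\chi(t';T)$ is nonnegative, and it vanishes only if $T=0$ or $\dim T<r-1$. Thus $\delta(t;G)\ge0$.

Suppose that $\delta(t;G)=0$. By induction it suffices to show that $T=0$, and we know that $\depth G'\ge r$. If $T\neq0$, let $\fq$ be a minimal prime of $T$. Its dimension is at most $r-2$, so
\[
\depth G'_\fq\ \ge\ \depth G'-\dim R/\fq\ \ge\ 2 .
\]
As $T_\fq$ has finite length, $H^1_\fq(H_\fq)=H^1_\fq(G'_\fq)=0$. Hence $t_1$ acts surjectively on $H^1_\fq(G_\fq)$. This module is finitely generated by Grothendieck's finiteness theorem, because the associated primes of $G_\fq$ have dimension at least $2$ in $R_\fq$. So it vanishes by Nakayama's lemma. But $T_\fq=H^0_\fq(H_\fq)$ embeds in it, which is a contradiction.
\end{proof}

\subsection{The support of the defect}\label{sec:defect}
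We return to $i:S\to P$, and now assume that $S$ is projective. Let $M$ be a mixed Hodge module on $P$ such that:
\begin{itemize}
\item $\supp M$ has dimension $d+r$, and $M$ has no nonzero section supported in smaller dimension;
\item $W=S\cap\supp M$ has pure dimension $d$, and $S$ is non-characteristic for $M$ along a dense open subset of $W$.
\end{itemize}
Put $N=H^ri^!M$, and let $N_0\subseteq N$ be the mixed Hodge submodule of sections supported in dimension less than $d$. Fix a mixed Hodge submodule $J\subseteq N/N_0$ such that the quotient $N_1$ is supported in dimension less than $d$.

The functor $\pi^\dagger=\pi^![-r]$ is exact. Taking $H^0$ in \eqref{eq:unit} gives a morphism $\Sp M\to\pi^\dagger N$, which is surjective by \cite[4.2.6]{BBD}. Let $Q_0$ be its kernel, and put
\[
Q=Q_0\oplus\pi^\dagger N_0\oplus\pi^\dagger N_1 .
\]
Then, in the Grothendieck group of mixed Hodge modules on $E$,
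\begin{equation}\label{eq:Q}
[\Sp M]=[\pi^\dagger J]+[Q].
\end{equation}

The set $\Sigma_p=\pi(\supp F_pQ)$ is closed, since the support is conic. If \Tc{p} holds for $M$, then $F_pQ_0=0$ by Proposition~\ref{prop:phi}. Conversely, if $F_pQ_0=0$, then $\Sp M$ inherits \Tc{p} from $\pi^\dagger N$, so $M$ satisfies \Tc{p}. Thus $S\smallsetminus\Sigma_p$ is the largest open set on which
\begin{equation}\label{eq:good}
M\text{ satisfies }\Tc{p}\quad\text{and}\quad F_pN_0=F_pN_1=0 .
\end{equation}
In particular $\Sigma_p$ is nowhere dense in $W$. Off $\Sigma_p$, the complex $F_pA^0/F_pA^{>0}$ has a single term, in degree $r$, and $i^\flat F_pM\cong F_pJ[-r]$. Define
\[
\delta_p=(-1)^r[i^\flat F_pM]-[F_pJ]\ \in K_0(S).
\]

\begin{prop}\label{prop:pos}
If $\Sigma_p=\emptyset$, then $\delta_p=0$. Otherwise the Hilbert polynomial of $\delta_p$ has degree $\dim\Sigma_p$ and positive leading coefficient.
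\end{prop}

\begin{proof}
The first assertion was just observed. Put $G=F_pM$ and $H=H^r(i^\flat G)$; locally $H=G/\cI G$. Let $H'\subseteq H$ be the largest subsheaf of dimension less than $d$. The map $H^r(\kappa_p)$ induces
\[
F_pJ\subseteq F_p(N/N_0)\longrightarrow H/H' .
\]
The arrow is injective, because it is an isomorphism off $\Sigma_p$ and its source has no sections supported on $\Sigma_p$. Let $H''$ be the cokernel of the composite. Then
\[
\delta_p=[H'']+[H']+\sum_{j\ge1}(-1)^j[H^{r-j}(i^\flat G)],
\]
and all these sheaves are supported on $\Sigma_p$.

Let $\eta$ be a generic point of $\Sigma_p$. Lemma~\ref{lem:alg} applies to $G_\eta$ over $\cO_{P,\eta}$, with $c=d-\dim\overline{\{\eta\}}$. The multiplicity of the sum above at $\eta$ is $\ell(H''_\eta)+\delta(t;G_\eta)\ge0$.

If it were zero, then $H'$ and $H''$ would vanish near $\eta$. So $H^r(\kappa_p)$ would be surjective there, and Proposition~\ref{prop:crit} would give \Tc{p} and $F_pN\cong H$. This implies \eqref{eq:good} near $\eta$, contradicting $\eta\in\Sigma_p$. So the multiplicity is positive at every generic point of $\Sigma_p$.
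\end{proof}

\begin{corol}\label{cor:support}
If $Q\ne0$ and $e=\dim\pi(\supp Q)$, then $\dim\supp Q=e+r$.
\end{corol}

\begin{proof}
Choose $p$ so large that $\Sigma_p=\pi(\supp Q)$. The filtration $G^j=F_pU^jM$, $j\in\mathbb Z$, satisfies $G^j=F_pM$ for $j\ll0$. By (R1), $G^{j+1}=\cI G^j$ for $j\ge r$. Its Rees module is thus a coherent sheaf on the deformation to the normal cone, flat over $\Abb^1$. Its general fiber is $F_pM$, and its special fiber has class $[F_p\Sp M]$ by (R2).

Restricting to $S\times\Abb^1$ and using homotopy invariance of $K_0$, we obtain $[i^\flat F_pM]=[z^\flat F_p\Sp M]$. Since $z^\flat F_p\pi^\dagger J=F_pJ[-r]$, equation \eqref{eq:Q} gives
\[
\delta_p=(-1)^r[z^\flat F_pQ].
\]
If $\dim\supp Q<e+r$, then the Chern character of $F_pQ$ vanishes in codimensions $\le\dim S-e$, and so does that of $\delta_p$. By Riemann--Roch, the Hilbert polynomial of $\delta_p$ has no term of degree $e$. This contradicts Proposition~\ref{prop:pos}.
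\end{proof}

For a complex $K$, write $\csm(K)$ for the $\csm$ class of its stalkwise Euler characteristic.

\begin{theorem}\label{thm:numerical}
With $M$ and $J$ as above, the following are equivalent:
\begin{enumerate}
\item $i^*\csm(M)=(-1)^r\,c(E)\cap\csm(J)$ in $A_*S$;
\item $\delta_p=0$ for all $p$;
\item $Q=0$;
\item $S$ is non-characteristic for $M$, and $i^!M\cong J[-r]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:pos} shows that (2) and (3) are equivalent. By \eqref{eq:good} and Lemma~\ref{lem:nonchar}, (3) says that $S$ is non-characteristic and $N_0=N_1=0$. Comparing the lengths of $N$ and $J$, we see that this is (4).

By \cite{Sch1}, $i^*\csm(M)=z^*\csm(\Sp M)$, and $z^*\csm(\pi^*\varphi)=c(E)\cap\csm(\varphi)$ for every constructible function $\varphi$ on $S$. By \eqref{eq:Q}, the difference of the two sides of (1) is therefore $z^*\csm(Q)$. So (3) implies (1).

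If $Q\ne0$, then by Corollary~\ref{cor:support} the top-dimensional components of $\supp Q$ are of the form $\pi^{-1}(T)$, with $\dim T=e$. Generically on such a component, $Q$ is a local system of some rank $m_T>0$, placed in degree $-(e+r)$. Hence the $e$-dimensional part of $z^*\csm(Q)$ is $(-1)^{e+r}\sum m_T[T]$. This is nonzero because $S$ is projective.
\end{proof}

\subsection{Intersection complexes}
We apply \S\ref{sec:defect} to the diagonal of $V$, so that $r=n$ and $E=TV$. Define $M$ and $J$ by
\[
\Dbb(IC_X\boxtimes IC_Y)=M[d+n],\qquad\Dbb\,IC_W=J[d].
\]
These are pure Hodge modules, of weights $-(d+n)$ and $-d$. By generic transversality, $M$ satisfies the hypotheses of \S\ref{sec:defect}, and $N\cong J$ on a dense open subset of $W$. As $N/N_0$ has no submodule of smaller support, it contains the intermediate extension $J$.

The $\csm$ class commutes with exterior products \cite{Kw}, and stalkwise Euler characteristics are unchanged by duality. So conditions (1) and (4) of Theorem~III are conditions (1) and (4) of Theorem~\ref{thm:numerical}. The Grothendieck dual of $(-1)^d(\delta_p-\delta_{p-1})$ is
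\[
\sum_{a+b=p}[\cS^a(IC_X)]\cdot[\cS^b(IC_Y)]-[\cS^p(IC_W)].
\]
By \eqref{eq:gen}, the equality in Theorem~III(2) holds modulo $y^{k+1}$ if and only if $\delta_p=0$ for all $p\le k$. Thus (1), (2) and (4) of Theorem~III are all equivalent to $Q=0$, and they imply (3).

Finally, assume (3), and put $k=\lfloor d/2\rfloor$. Then $\delta_k=0$, so $F_kQ=0$ by Proposition~\ref{prop:pos}. Suppose that $Q\neq0$. By Corollary~\ref{cor:support}, $Q$ has a simple factor whose support has dimension at least $n$. By (R2), the simple factors of $\Sp M$ are distributed symmetrically, up to Tate twists, about the weight $-(d+n)$. The module $\pi^\dagger J$ is pure of this weight, so by \eqref{eq:Q} the same symmetry holds for $Q$.

We may therefore choose the factor to have weight at least $-(d+n)$. By \eqref{eq:sym}, $F_k$ does not vanish on it. This contradiction shows that $Q=0$, and Theorem~III is proved.

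\end{document}
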